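# The complete classification of $(p,q)$- and standard multi-norms on $L^r$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $L^r=L^r(\Omega)$ be infinite-dimensional and put $s=r'$. We write $|\cdot|_p$ for norms of scalar sequences and $\|\cdot\|_p$ for norms of functions. For finite families $x=(x_i)$ in $L^r$ and $\lambda=(\lambda_i)$ in $L^s$, set
$$w_p(\lambda)=\sup_{\|y\|_r\le1}|(\langle y,\lambda_i\rangle)_i|_p=\sup_{|a|_{p'}\le1}\Big\|\sum_i a_i\lambda_i\Big\|_s,$$
$$\|x\|^{(p,q)}=\sup_{w_p(\lambda)\le1}|(\langle x_i,\lambda_i\rangle)_i|_q,\qquad 
\|x\|^{[t]}=\sup_{(X_i)}|(\|1_{X_i}x_i\|_r)_i|_t .$$
Here $1\le p\le q<\infty$, $r\le t<\infty$, and $(X_i)$ runs over the measurable partitions of $\Omega$. These are the $(p,q)$-multi-norm and the standard $t$-multi-norm of Dales and Polyakov [DP]. We denote them by $(p,q)$ and $[t]$. Two multi-norms are *equivalent* ($\cong$) if they are comparable with constants independent of the length of $x$.

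The main problem of Dales, Daws, Pham and Ramsden [DDPR] is to classify these multi-norms up to equivalence. They settled $r=1$. The case $r\ge2$ was completed by Blasco, Dales and Pham [BDP]; see [DDPR, Theorems 3.18 and 3.22, Remark 3.19]. **From now on $1<r<2$.**

### Previous results

For $0\le c<1/r$ define $t_c$ by $1/t_c=1/r-c$, and put
$$\mathcal A_c=\{(p,q):1\le p<r,\ \tfrac1p-\tfrac1q=c\},\qquad 
\mathcal H_c=\{(p,t_c):p>r,\ \tfrac1p-\tfrac1{t_c}\ge\tfrac12\}.$$
The arc $\mathcal A_c$ ends at the *corner* $(r,t_c)$. The segment $\mathcal H_c$ is empty unless $c>1/2$. We use three results of [DDPR].

* **(K1)** (Theorems 3.8, 3.9.) We have $(p,p)\cong(1,1)$ for $p<r$. Every $(p,q)$ with $1/p-1/q\ge1/r$ is equivalent to the minimum multi-norm $\max_i\|x_i\|_r$.
* **(K2)** (Theorem 3.16.) If two distinct pairs $(p,q)$ are equivalent, then either both satisfy $1/p-1/q\ge1/r$, or both lie in $\mathcal A_c\cup\{(r,t_c)\}\cup\mathcal H_c$ for the same $c$.
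* **(K3)** (Theorem 3.22.) If $[t_c]$ is equivalent to some $(p,q)$, then $c\ge1/2$ and $[t_c]\cong(r,t_c)$.

It is also shown there that $(r,r)\not\cong(1,1)$, using a theorem of Kwapień based on an example of Schwartz [Kw].

Equivalence along the arcs is due to [BDP]. To my recollection, that paper also proves the equivalence with $[t_c]$ for $c>1/2$ and treats the horizontal segments, but does not settle the corner in general. I could not consult its full text. I therefore prove everything needed beyond (K1)–(K3), and claim no priority for Corollary 2 or for the non-equivalences in Section 6.

### New results

**Theorem A.** *Let $1<r<2$. Among all $(p,q)$-multi-norms and standard multi-norms on $L^r$, the equivalence classes with more than one member are exactly:*

1. *$\{(p,q):1/p-1/q\ge1/r\}$;*
2. *$\mathcal A_c\cup\{(r,t_c),[t_c]\}$, for each $c\in(1/2,1/r)$;*
3. *$\mathcal A_c$, for each $c\in[0,1/2]$.*

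This completes the classification for all $1\le r<\infty$. The essential new point is that the corner is not equivalent to its arc for any $0<c\le1/2$. In particular, the equivalence along curves announced in [DDPR, Remark 3.17] cannot include $p=r$ in this range.

We also measure the failure of equivalence. Put
$$\Delta_c(n)=\sup_{0\ne x\in(L^r)^n}\frac{\|x\|^{(1,\,1/(1-c))}}{\|x\|^{(r,\,t_c)}}.$$
Let $\log^*n$ be the number of applications of $\log_2$ needed to bring $n$ down to at most $1$. Implied constants depend only on the exponents involved.

**Theorem B.** *For $n\ge16$,*
$$\begin{aligned}
\Delta_c(n)&\asymp(\log n)^{(1-2c)/r} &&(0\le c<1/2),\\
\sqrt{\log^*n}\ \lesssim\ \Delta_{1/2}(n)&\lesssim\sqrt{\log\log n},\\
\Delta_c(n)&\asymp1&&(1/2<c<1/r).
\end{aligned}$$

At $c=1/2$ the power of the logarithm vanishes, yet equivalence still fails. I do not determine the exact rate at that value.

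By [DDPR, Corollary 2.9], $(p_1,q_1)\cong(p_2,q_2)$ on $E$ if and only if $\Pi_{q_1,p_1}(E',c_0)=\Pi_{q_2,p_2}(E',c_0)$. This gives the following extension of the Schwartz–Kwapień phenomenon, which is the case $q=1$.

**Corollary C.** *Let $2<s<\infty$, $1\le q<s$ and $1/t=1/q-1/s$. Then $\Pi_{q,1}(\ell^s,c_0)=\Pi_{t,s'}(\ell^s,c_0)$ if and only if $q>2$.*

## 2. Preliminaries

### Reductions

The multi-norms are unchanged on passing to a contractively complemented sublattice. Simple functions are dense, and $L^r$ contains every $\ell^r_N$ as such a sublattice. So it suffices to prove inequalities, and to construct examples, on finite probability spaces.

Complex conjugation preserves $w_p$ and all our multi-norms. Taking real and imaginary parts therefore shows that the real and complex problems agree up to absolute constants. We use real scalars.

### Standard tools

Throughout, $\varepsilon_i$ denotes independent random signs. Besides Khintchine's inequality we use the following.

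* **Rosenthal's inequality** [R]. For independent symmetric random variables and $2\le v<\infty$,
$$\Big\|\sum X_i\Big\|_v\lesssim\Big(\sum\|X_i\|_2^2\Big)^{1/2}+\Big(\sum\|X_i\|_v^v\Big)^{1/v}.$$
* **The Sudakov–Fernique inequality** [LT, Chapter 3]. If centred Gaussian processes satisfy $\mathbb E|G_u-G_{u'}|^2\le\mathbb E|H_u-H_{u'}|^2$ for all $u,u'$, then $\mathbb E\sup G\le\mathbb E\sup H$.
* **The contraction principle** [LT, Theorem 4.12]. For bounded $U\subset\mathbb R^n$ and $v\ge1$,
$$\Big\|\sup_{u\in U}\Big|\sum\varepsilon_i|u_i|\Big|\Big\|_v\le2\Big\|\sup_{u\in U}\Big|\sum\varepsilon_iu_i\Big|\Big\|_v.$$
* **Pisier's theorem** [P]. For every operator $U$ from $\ell^\infty_n$ to a Banach space there is a probability $\nu$ on $\{1,\dots,n\}$ with
$$\|Ua\|\lesssim\pi_{s,1}(U)\,\|a\|_{L^1(\nu)}^{1/s}\,|a|_\infty^{1/r}\qquad(a\in\ell^\infty_n).$$

### Three basic norms

Put
$$V(x)=\|\max_i|x_i|\|_r,\qquad R(x)=\|x\|^{(r,r)},\qquad M(x)=\|x\|^{(1,1)}.$$
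Here $M$ is the maximum multi-norm [DP], so $\|x\|^{(p,p)}\le M(x)$ for every $p$. On a probability space,
$$V(x)\le R(x)\le M(x)\le\Big\|\Big(\sum x_i^2\Big)^{1/2}\Big\|_r\le\Big(\sum\|x_i\|_2^2\Big)^{1/2}.\tag{1}$$
The first inequality holds because disjointly supported unit vectors of $L^s$ have $w_r\le1$. The third follows from $r\le2$ and the identity $\sum\langle x_i,\lambda_i\rangle=\mathbb E\langle\sum\varepsilon_ix_i,\sum\varepsilon_i\lambda_i\rangle$.

Write $\beta x=(\beta_ix_i)$. Directly from the definition,
$$R(\beta x)\le|\beta|_\infty R(x),\qquad R((Ux_i)_i)\le\|U\|R(x),\qquad R(x)^r\le\sum_\Lambda R((x_i)_{i\in\Lambda})^r,\tag{2}$$
where $U$ is an operator between $L^r$-spaces and $\Lambda$ runs over any partition of the index set.

For a multi-norm $\mathcal N$, put $\mathcal N_c(x)=\sup\{\mathcal N(\beta x):|\beta|_{1/c}\le1\}$. If $1/p-1/q=c$, then $|a|_q=\sup_{|\beta|_{1/c}\le1}|\beta a|_p$. Hence $(p,q)=(p,p)_c$, and
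$$M_c=(1,\tfrac1{1-c}),\qquad R_c=(r,t_c),\qquad V_c=[t_c].$$
It follows from (K1) that
$$\text{every member of }\mathcal A_c\text{ is equivalent to }M_c.\tag{3}$$

A *random set of density $\delta$* contains each index independently with probability $\delta$. For such a set $\Sigma$ and $|\beta|_{1/c}\le1$, Jensen's inequality gives
$$\mathbb E|\beta1_\Sigma|_{1/c}^r\le\delta^{cr}.\tag{4}$$

**Lemma 1.** *Let $V_c(x)\le1$, $|\beta|_{1/c}\le1$ and $z=\beta x$. Let $z_1^*\ge z_2^*\ge\cdots$ be the pointwise decreasing rearrangement of $(|z_i|)$, extended by zeros. For $N\ge1$,*
$$\Big\|\Big(\sum_{j\le N}(z_j^*)^2\Big)^{1/2}\Big\|_r\lesssim
\begin{cases}N^{1/2-c},&c<1/2,\\ \sqrt{2+\log N},&c=1/2,\\ 1,&c>1/2.\end{cases}$$

*Proof.* Suppose $c<1/2$. A random set $\Sigma$ of density $1/j$ meets a given set of $j$ indices with probability at least $1/2$. By (4),
$$\|z_j^*\|_r^r\le2\,\mathbb EV(1_\Sigma z)^r\le2j^{-cr}.$$
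Now use $(\sum_{j\le N}(z_j^*)^2)^{1/2}\le\sum_{2^k\le N}2^{k/2}z^*_{2^k}$.

For $c\ge1/2$ we use a form of the stable-variable argument of Maurey and Pisier. Let $u=1/c<v$, and let $\theta_i$ be independent with $\mathbb P(\theta_i\le y)=\exp(-y^{-v})$ for $y>0$. Then $\max_i\theta_i|a_i|$ has the law of $|a|_v\theta_1$. Also $\mathbb E\theta_1^r=\Gamma(1-r/v)\ge1$ and $\mathbb E\theta_1^u=\Gamma(1-u/v)\le(1-u/v)^{-1}$. Since $r\le u$,
$$\Big\|\Big(\sum|z_i|^v\Big)^{1/v}\Big\|_r^r\le\mathbb EV(\theta\beta x)^r\le\mathbb E|\theta\beta|_u^r\le(1-u/v)^{-r/u}.$$
If $c>1/2$, take $v=2$. If $c=1/2$, take $1-2/v=1/(2+\log N)$ and apply Hölder's inequality, noting that $N^{1/2-1/v}\le\sqrt e$. ∎

Combining Lemma 1 with (1) gives the next statement.

**Corollary 2.** *If $c>1/2$, then $V_c\le R_c\le M_c\lesssim V_c$.*

This proves the last line of Theorem B.

## 3. The lower bound for $c<1/2$

Random sign matrices give Euclidean subspaces of $\ell^s_D$ of dimension about $D^{2/s}$ [BDGJN]. We superimpose matrices of this kind at $K$ scales on the same set of points.

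**Proposition 3.** *There is $C_0=C_0(r)\ge1$ with the following property. For every integer $K\ge1$ there is a family $b=(b_i)_{i\in I}$ on a finite probability space such that, with $\mu(i)=\|b_i\|_2^2$,*

* *(a) $\sum_i\mu(i)=1$ and $\min_i\mu(i)\ge2^{-C_0K}$, so that $|I|\le2^{C_0K}$;*
* *(b) $R(b)\le K^{-1/r}$, with $b$ regarded in $L^r$;*
* *(c) $w_1(b)\le C_0$, with $b$ regarded in $L^s$.*

*Proof.* Fix an integer $\kappa\ge3s+1$. Let $W$ have $J=2^{\kappa K}$ points, with the uniform probability. For $1\le l\le K$, let $\mathcal P_l$ be a partition of $W$ into $2^l$ sets of size $D_l=2^{-l}J$. Put
$$d_l=\lceil K^{1-2/s}D_l^{2/s}\rceil.$$
Then $2^{6K}\le d_l\le KD_l$. The indices are the triples $i=(l,Q,j)$ with $Q\in\mathcal P_l$ and $1\le j\le d_l$. Define
$$b_i(\omega)=(Kd_l)^{-1/2}\,\varepsilon_{i,\omega}\,1_Q(\omega),$$
where the signs $\varepsilon_{i,\omega}$ are to be chosen.

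**(a)** We have $\sum_ib_i^2\equiv1$ and $\mu(i)=2^{-l}/(Kd_l)\ge1/(K^2J)$.

**(b)** Evaluation at a point has norm $J^{1/s}$ on $L^s(W)$. So $w_r(\lambda)\le1$ implies $\sum_i|\lambda_i(\omega)|^r\le J^{r/s}$ for every $\omega$, and hence $\sum_i\|\lambda_i\|_r^r\le J^{r/s}$. Since $|\langle b_i,\lambda_i\rangle|\le\|b_i\|_s\|\lambda_i\|_r$,
$$R(b)\le J^{1/s}\max_i\|b_i\|_s=\max_l(Kd_l)^{-1/2}D_l^{1/s}\le K^{-1/r}.$$

**(c)** Write $y_Q$ for the restriction of $y\in\mathbb R^W$ to $Q$. We first show that
$$\sum_{l=1}^K2^{-l/s}\sum_{Q\in\mathcal P_l}|y_Q|_2\lesssim K^{1/s}\qquad\text{whenever }|y|_r\le1.\tag{5}$$
Order the coordinates of $y$ by decreasing modulus $y_1^*\ge y_2^*\ge\cdots$. For $k\ge0$, let $y^{(k)}$ be the part of $y$ with ranks in $[2^k,2^{k+1})$, and put $v_k=2^{k/r}y^*_{2^k}$. Then $\sum_kv_k^r\le2$, and
$$2^{-l/s}\sum_{Q\in\mathcal P_l}|y^{(k)}_Q|_2\le2^{-l/s}\min\{|y^{(k)}|_1,\,2^{l/2}|y^{(k)}|_2\}\le v_k\min\{2^{(k-l)/s},\,2^{(l-k)(1/r-1/2)}\}.$$
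The last factor is a summable function of $k-l\in\mathbb Z$. By Young's inequality, the $K$ terms of the outer sum in (5) have bounded $\ell^r$-norm. Hölder's inequality now gives (5).

Choose the signs $\varepsilon_{i,\omega}$ independently at random. Given $\zeta\in\{\pm1\}^I$, each $a_{l,Q}=d_l^{-1/2}(\zeta_{l,Q,j})_j$ is a Euclidean unit vector. By duality, and by Jensen's inequality to replace signs by independent standard Gaussians,
$$K^{1/2}J^{1/s}\,\mathbb Ew_1(b)\le\sqrt{\pi/2}\ \mathbb E\sup_{a,y}G_{a,y},\qquad 
G_{a,y}=\sum_{l,Q,j}\sum_{\omega\in Q}g_{l,Q,j,\omega}\,a_{l,Q}(j)\,y(\omega).$$
The supremum is over $|y|_r\le1$ and all families of unit vectors $a_{l,Q}\in\mathbb R^{d_l}$.

As in the proof of the Chevet–Gordon inequality, we compare $G$ with
$$H_{a,y}=\sum_{l,Q}|y_Q|_2\,(h_{l,Q}\cdot a_{l,Q})+\sqrt K\,(h\cdot y),$$
where $h_{l,Q}\in\mathbb R^{d_l}$ and $h\in\mathbb R^W$ are independent standard Gaussian vectors. For unit vectors $a,a'$ and arbitrary vectors $y,y'$, with Euclidean norms,
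$$\big||y|a-|y'|a'\big|^2+|y-y'|^2-|a\otimes y-a'\otimes y'|^2=(|y|-|y'|)^2+2(1-a\cdot a')(|y||y'|-y\cdot y')\ge0.$$
Apply this to each pair $(l,Q)$ and sum, using $\sum_{l,Q}|y_Q-y'_Q|_2^2=K|y-y'|_2^2$. This verifies the Sudakov–Fernique hypothesis.

Put $Y=\max_{l,Q}d_l^{-1/2}|h_{l,Q}|_2$. Each $|h_{l,Q}|_2^2/d_l$ has mean $1$ and variance $2/d_l$. Therefore $\mathbb EY^2\le1+\sum_l2^l\sqrt{2/d_l}\le2$. Using $\sqrt{d_l}\le\sqrt2K^{1/2-1/s}J^{1/s}2^{-l/s}$ and (5), we get
$$\mathbb E\sup G\le\mathbb E\sup H\le\mathbb EY\cdot\sup_{|y|_r\le1}\sum_{l,Q}\sqrt{d_l}\,|y_Q|_2+\sqrt K\,\mathbb E|h|_s\lesssim K^{1/2}J^{1/s}.$$
Thus $\mathbb Ew_1(b)\lesssim1$, and some choice of signs satisfies (c). ∎

**Proof of the lower bound in Theorem B for $c<1/2$.** Testing $b$ against itself gives $M(b)\ge1/C_0$. Put $x_i=\mu(i)^{-c}b_i$. Taking $\beta_i=\mu(i)^c$ shows that $M_c(x)\ge1/C_0$. We claim that
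$$R_c(x)\le2K^{-(1-2c)/r}.$$
For $c=0$ this follows from (b). For $c>0$, let $\beta\ge0$ with $|\beta|_{1/c}\le1$, and write $\beta_i=(\rho_i\mu(i))^c$. Then $\sum\rho_i\mu(i)\le1$ and $\beta_ix_i=\rho_i^cb_i$. Apply (2) and (b) to the indices with $\rho_i\le A$, and (1) to the others:
$$R(\beta x)\le A^cK^{-1/r}+\Big(\sum_{\rho_i>A}\rho_i^{2c}\mu(i)\Big)^{1/2}\le A^cK^{-1/r}+A^{c-1/2}.$$
The choice $A=K^{2/r}$ proves the claim.

For large $n$, take $K=\lfloor C_0^{-1}\log_2n\rfloor$ and pad $x$ with zeros. Small $n$ are covered by $\Delta_c(n)\ge1$. ∎

## 4. The lower bound for $c=1/2$

At $c=1/2$ the preceding estimate gives no gain. We instead add $L$ families, arranged so that each contributes substantially to $R_{1/2}$ only when the density $\rho$ lies in its own interval. The use of widely separated scales on a product space is in the spirit of Talagrand's constructions for cotype 2 [T].

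Let $t=t_{1/2}$, so that $1/t=1/r-1/2$. Define
$$A_1=1,\qquad K_k=\lceil4^kA_k\rceil,\qquad A_{k+1}=2^{kt+C_0K_k}.$$
The sequence $(A_k)$ is increasing. Apply Proposition 3 with $K=K_k$. We obtain a family $b^k=(b^k_j)_{j\in I_k}$ on a space $W_k$, with weights $\mu_k$, such that
$$R(b^k)\le2^{-k}A_k^{-1/2},\qquad A_{k+1}\min_j\mu_k(j)\ge2^{kt}.\tag{6}$$

Fix $L$, and give $I=I_1\times\dots\times I_L$ the probability $\mu=\mu_1\otimes\dots\otimes\mu_L$. A *$k$-line* is a subset of $I$ obtained by fixing all coordinates except the $k$-th. Let $\Lambda_k(i)$ be the $k$-line through $i$, so that
$$\mu(i)=\mu(\Lambda_k(i))\,\mu_k(i_k).\tag{7}$$
We work on the product probability space $I\times\prod_{k\le L}W_k\times\{\pm1\}^L$, with points $(\iota,\omega,\sigma)$. For $i\in I$, put
$$f_i^k=\sigma_k\,1_{\{\iota\in\Lambda_k(i)\}}\,b^k_{i_k}(\omega_k),\qquad f_i=\sum_{k=1}^Lf_i^k,\qquad x_i=\mu(i)^{-1/2}f_i.$$
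By (7), $\|f_i^k\|_2^2=\mu(i)$. The signs make the summands of $f_i$ orthogonal, so $\|f_i\|_2^2=L\mu(i)$.

**Proposition 4.** *We have $M_{1/2}(x)\gtrsim\sqrt L$ and $R_{1/2}(x)\le3$.*

*Proof.* For $|\zeta|_\infty\le1$,
$$\sum_i\zeta_if_i=\sum_k\sigma_kF_k,\qquad F_k=\sum_{i\in\Lambda_k(\iota)}\zeta_i\,b^k_{i_k}(\omega_k).$$
Proposition 3(c), applied for each fixed $\iota$, gives $\|F_k\|_s\le C_0$. The $F_k$ do not depend on $\sigma$. So the inequalities of Khintchine and Minkowski give $w_1(f)\lesssim\sqrt L$. Since $\langle x_i,f_i\rangle=L\mu(i)^{1/2}$,
$$M_{1/2}(x)=\|x\|^{(1,2)}\ge L/w_1(f)\gtrsim\sqrt L.$$

Now let $\beta\ge0$ with $|\beta|_2\le1$, and put $\rho_i=\beta_i^2/\mu(i)$. Then $\sum\rho_i\mu(i)\le1$ and $\beta_ix_i=\sum_k\rho_i^{1/2}f_i^k$. Decompose $\beta x=\sum_ku^k+z+\sum_kv^k$, where
$$u_i^k=1_{\{\rho_i\le A_k\}}\rho_i^{1/2}f_i^k,\qquad 
z_i=\sum_k1_{\{A_k<\rho_i\le A_{k+1}\}}\rho_i^{1/2}f_i^k,\qquad 
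v_i^k=1_{\{\rho_i>A_{k+1}\}}\rho_i^{1/2}f_i^k.$$

*The terms $u^k$.* For a $k$-line $\Lambda$, the family $(f_i^k)_{i\in\Lambda}$ is the image of $b^k$ under the operator $\varphi\mapsto\sigma_k1_{\{\iota\in\Lambda\}}\varphi(\omega_k)$. This operator has norm $\mu(\Lambda)^{1/r}$ between the $L^r$-spaces. The $k$-lines partition $I$, so (2) gives $R(f^k)\le R(b^k)$. By (6),
$$R(u^k)\le A_k^{1/2}R(b^k)\le2^{-k}.$$

*The term $z$.* For each $i$, at most one $k$ contributes. Thus $\|z_i\|_2^2\le\rho_i\mu(i)$, and (1) gives $R(z)\le1$.

*The terms $v^k$.* The function $S_k=(\sum_i(v_i^k)^2)^{1/2}$ satisfies $\|S_k\|_2\le1$. It vanishes unless $\iota$ lies on a $k$-line meeting $\{\rho>A_{k+1}\}$. By (7), Markov's inequality and (6), this event has probability at most
$$\frac{\mu\{\rho>A_{k+1}\}}{\min\mu_k}\le\frac1{A_{k+1}\min\mu_k}\le2^{-kt}.$$
Since $1/r=1/2+1/t$, Hölder's inequality and (1) give $R(v^k)\le\|S_k\|_r\le2^{-k}$.

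Adding these estimates gives $R(\beta x)\le3$. ∎

Since $k\le K_k$, we have $K_{k+1}\le2^{C_1K_k}$ for some $C_1=C_1(r)$. Also $|I|\le2^{C_0K_L^2}$. Hence $\log^*|I|\lesssim L$. As $\Delta_{1/2}$ is non-decreasing and at least $1$, Proposition 4 yields $\Delta_{1/2}(n)\gtrsim\sqrt{\log^*n}$.

## 5. The upper bounds

We need a random restriction estimate with no logarithmic loss. Selecting at random and then discarding a small part is an idea of Bourgain and Tzafriri [BT]. We do the discarding by Nikishin's exhaustion argument, applied to a non-homogeneous functional. The resulting weak-type inequality can then be integrated, as in Marcinkiewicz's theorem.

**Lemma 5.** *Let $0<\delta\le1$. Let $h_1,\dots,h_n$ be functions on a finite probability space $(W,P)$ with $\sum h_i^2\le1$ and $|h_i|\le\delta^{1/2}$. Let $\nu$ be a strictly positive probability on $\{1,\dots,n\}$, and put $Ty(i)=\langle y,h_i\rangle/\nu(i)$. Let $\Sigma$ be a random set of density $\delta$, and put $\nu_\Sigma=\delta^{-1}1_\Sigma\,\nu$.*

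*Then one can choose $\Sigma'\subset\Sigma$, depending on $\Sigma$, so that $\mathbb E\,\nu_\Sigma(\Sigma\setminus\Sigma')\le1/6$ and, for every $\Sigma$ and every $y$,*
$$\|1_{\Sigma'}Ty\|_{L^r(\nu_\Sigma)}\lesssim\|Ty\|_{L^r(\nu)}+\delta^{-1/2}\|y\|_r.$$

*Proof.* Put $\alpha=(1+r)/2$ and $\xi_i=1_\Sigma(i)$. Define
$$Z=\sup_{\|y\|_\alpha\le\delta^{1/2}}\Big|\sum_i(\xi_i/\delta-1)\,|\langle y,h_i\rangle|\Big|.$$
Then, for all $y$,
$$\|Ty\|_{L^1(\nu_\Sigma)}\le\|Ty\|_{L^1(\nu)}+Z\,\|\delta^{-1/2}y\|_\alpha.\tag{8}$$
Apply symmetrization, the contraction principle, and Rosenthal's inequality at each point of $W$. Since $\sum|h_i|^{\alpha'}\le\delta^{\alpha'/2-1}$, we obtain
$$(\mathbb EZ^{\alpha'})^{1/\alpha'}\le4\delta^{-1/2}\Big(\mathbb E\Big\|\sum\varepsilon_i\xi_ih_i\Big\|_{\alpha'}^{\alpha'}\Big)^{1/\alpha'}\lesssim\delta^{-1/2}\big(\delta^{1/2}+(\delta\cdot\delta^{\alpha'/2-1})^{1/\alpha'}\big)=2.\tag{9}$$

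Let $\psi(v)=\min\{v^2,|v|^\alpha\}$. On any probability space,
$$\sum_j\int\psi(\varphi_j)\le\gamma\quad\Longrightarrow\quad\mathbb E\Big\|\sum_j\varepsilon_j\varphi_j\Big\|_\alpha\le\gamma^{1/2}+\gamma^{1/\alpha}.\tag{10}$$
To see this, split each $\varphi_j$ according to whether $|\varphi_j|\le1$. Use orthogonality for the small parts, and $\mathbb E|\sum\varepsilon_ja_j|^\alpha\le\sum|a_j|^\alpha$ for the large parts.

Put
$$\Phi(y)=\int\psi(Ty)\,d\nu+\int\psi(\delta^{-1/2}y)\,dP,$$
and let $0<\eta\le1$. Fix $\Sigma$. Call a non-empty set $B\subset\Sigma$ *bad* if there is $y$ with $|Ty|>1$ on $B$ and $\Phi(y)\le\eta\,\nu_\Sigma(B)$. Choose a maximal disjoint family of bad sets $B_j$, with corresponding functions $y_j$. Set
$$\Sigma'=\Sigma\setminus\bigcup_jB_j,\qquad m=\nu_\Sigma\Big(\bigcup_jB_j\Big),\qquad Y=\sum_j\varepsilon_jy_j.$$
Then $\mathbb E_\varepsilon|TY|\ge1$ on $\bigcup B_j$, and $\sum_j\Phi(y_j)\le\eta m$. By (8) and (10),
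$$m\le\mathbb E_\varepsilon\|TY\|_{L^1(\nu_\Sigma)}\le(1+Z)\big((\eta m)^{1/2}+(\eta m)^{1/\alpha}\big).$$
So either $m\le\eta(2+2Z)^2$ or $m\le\eta^{\alpha'/\alpha}(2+2Z)^{\alpha'}$. In both cases $m\le\eta(2+2Z)^{\alpha'}$. By (9), we can fix $\eta=\eta(r)$ so that $\mathbb Em\le1/6$.

By maximality, $\Sigma'$ contains no bad set. Hence, for every $y$ and every $v>0$,
$$\nu_\Sigma\{i\in\Sigma':|Ty(i)|>v\}\le\eta^{-1}\Phi(y/v).$$
Multiply by $rv^{r-1}$ and integrate over $v>0$. Since $\alpha<r<2$,
$$\int_0^\infty v^{r-1}\psi(u/v)\,dv=\Big(\frac1{r-\alpha}+\frac1{2-r}\Big)|u|^r,$$
and the lemma follows. ∎

**Lemma 6.** *If $\lambda\in(L^s)^n$, $n\ge2$ and $w_1(\lambda)\le1$, there is a strictly positive probability $\nu_1$ such that, for all $a$,*
$$\Big\|\sum a_i\lambda_i\Big\|_s\lesssim(\log n)^{1/r}\|a\|_{L^s(\nu_1)}.$$

*Proof.* Since $s\ge2$, every finite family $\varphi$ in $L^s$ satisfies
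$$\Big(\sum\|\varphi_j\|_s^s\Big)^{1/s}\le\Big\|\Big(\sum\varphi_j^2\Big)^{1/2}\Big\|_s\le\Big(\mathbb E\Big\|\sum\varepsilon_j\varphi_j\Big\|_s^s\Big)^{1/s}\le w_1(\varphi).\tag{11}$$
So the operator $Ua=\sum a_i\lambda_i$ on $\ell^\infty_n$ has $\pi_{s,1}(U)\le1$. Let $\nu_1$ be the average of the uniform probability and the probability given by Pisier's theorem.

If $\|a\|_{L^s(\nu_1)}=1$, then $|a|_\infty\le2n$. Split $a$ into $a^0=a1_{\{|a|\le1\}}$ and $O(\log n)$ pieces $a^j=a1_{\{2^{j-1}<|a|\le2^j\}}$, $j\ge1$. Pisier's inequality gives $\|Ua^0\|_s\lesssim1$ and $\|Ua^j\|_s\lesssim\|a^j\|_{L^s(\nu_1)}$. Sum these bounds using Hölder's inequality. ∎

**Proof of the upper bounds in Theorem B.** Let $0\le c\le1/2$ and $\delta=(\log n)^{-2/r}$. Take families $x,\lambda$ of length $n$ on a finite probability space, with $R_c(x)\le1$ and $w_1(\lambda)<1$. Let $|\beta|_{1/c}\le1$ and $z=\beta x$. We must bound $\sum_i|\langle z_i,\lambda_i\rangle|$.

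By (11), there is a strictly positive function $G\ge(\sum\lambda_i^2)^{1/2}$ with $\|G\|_s=1$. Multiply the measure by $G^s$, and replace $\lambda_i$ by $\lambda_i/G$ and $x_i$ by $x_i/G^{s-1}$. These are lattice isometries that preserve the pairing. So we may assume that $\sum\lambda_i^2\le1$, still on a probability space. Write
$$h_i=\lambda_i1_{\{|\lambda_i|\le\delta^{1/2}\}},\qquad e_i=\lambda_i-h_i.$$

*The large entries.* At each point, $\sum e_i^2\le1$ and at most $1/\delta$ of the $e_i$ are non-zero. Since $V_c(x)\le1$, the Cauchy–Schwarz inequality and Lemma 1 give
$$\sum_i|\langle z_i,e_i\rangle|\lesssim\begin{cases}\delta^{c-1/2},&c<1/2,\\ \sqrt{2+\log(1/\delta)},&c=1/2.\end{cases}\tag{12}$$

*The small entries.* Put $\gamma_i=|\langle z_i,h_i\rangle|$ and $\gamma=\sum\gamma_i$. We may assume $\gamma>0$. Take $\nu_1$ from Lemma 6.

Since $\sum|e_i|\le\delta^{-1/2}$ pointwise, there is a probability $\nu_2$ with $\nu_2(i)\ge\delta^{1/2}\|e_i\|_1$. Integrating the inequality $|\sum a_ie_i|^s\le(\sum|e_i|)^{s-1}\sum|a_i|^s|e_i|$ gives
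$$\Big\|\sum a_ie_i\Big\|_s\le\delta^{-1/2}\|a\|_{L^s(\nu_2)}.$$

Let $\nu(i)=\frac13(\nu_1(i)+\nu_2(i)+\gamma_i/\gamma)$. As $(\log n)^{1/r}=\delta^{-1/2}$, we have $\|\sum a_ih_i\|_s\lesssim\delta^{-1/2}\|a\|_{L^s(\nu)}$. By duality, the operator $T$ of Lemma 5 satisfies $\|Ty\|_{L^r(\nu)}\lesssim\delta^{-1/2}\|y\|_r$. The conclusion of that lemma then says that the family
$$g_i=1_{\Sigma'}(i)\,(\nu(i)/\delta)^{1/r}\,h_i/\nu(i)$$
satisfies $w_r(g)\lesssim\delta^{-1/2}$. By Hölder's inequality,
$$\delta^{-1}\sum_{i\in\Sigma'}\gamma_i=\sum_{i\in\Sigma}(\nu(i)/\delta)^{1/s}|\langle z_i,g_i\rangle|\lesssim\delta^{-1/2}\,\nu_\Sigma(\Sigma)^{1/s}\,R(1_\Sigma z).\tag{13}$$

Since $\gamma_i\le3\gamma\nu(i)$, the left side of (13) has expectation at least
$$\gamma-3\gamma\,\mathbb E\nu_\Sigma(\Sigma\setminus\Sigma')\ge\gamma/2.$$
On the right side, $\mathbb E\nu_\Sigma(\Sigma)=1$ and $R(1_\Sigma z)\le|\beta1_\Sigma|_{1/c}$. Hölder's inequality and (4) therefore give $\gamma\lesssim\delta^{c-1/2}$.

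Add this to (12), and note that $\delta^{c-1/2}=(\log n)^{(1-2c)/r}$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

Two further separations are needed.

**Proposition 7.** *$V_{1/2}\not\cong R_{1/2}$.*

*Proof.* Let $t=t_{1/2}$ and $n=4^m$. Take independent symmetric variables $x_1,\dots,x_n$ with $\mathbb P(|x_i|=2^j)=4^{-j}$ for $1\le j\le m$, and $x_i=0$ otherwise.

For $|\beta|_2\le1$, the union bound gives $\mathbb P(\max|\beta_ix_i|>y)\le\frac43y^{-2}$. Since $r<2$, it follows that $V_{1/2}(x)\lesssim1$.

On the other hand, $\|x_i\|_2^2=m$ and $\|x_i\|_s\lesssim n^{1/2-1/s}=n^{1/t}$. Rosenthal's inequality and $|a|_2\le n^{1/t}|a|_s$ give $w_r(x)\lesssim\sqrt m\,n^{1/t}$. Testing $x$ against itself gives $R_{1/2}(x)\ge mn^{1/t}/w_r(x)\gtrsim\sqrt m$. ∎

**Proposition 8.** *If $r\le p_1<p_2\le2$ and $q\ge p_2$, then $(p_1,q)\not\cong(p_2,q)$.*

*Proof.* Define $\theta$ and $\tau\in(0,1]$ by $\theta=n^{1/2-1/p_2}=\tau^{1/r-1/2}$. Let $\xi_1,\dots,\xi_n$ be independent symmetric variables with values in $\{0,\pm1\}$ and $\mathbb P(\xi_i\ne0)=\tau$. Put $x_i=\tau^{-1/r}\xi_i$ and $\lambda_i=\tau^{-1/s}\xi_i$. Then
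$$\|x_i\|_r=\|\lambda_i\|_s=\langle x_i,\lambda_i\rangle=1,\qquad\|x_i\|_2=1/\theta,\qquad\|\lambda_i\|_2=\theta.$$
Since $2\le p_2'\le s$, Rosenthal's inequality gives $\|\sum a_i\lambda_i\|_s\lesssim\theta|a|_2+|a|_s\le2|a|_{p_2'}$. Hence $\|x\|^{(p_2,q)}\gtrsim n^{1/q}$.

By (1), $\|x\|^{(p_1,p_1)}\le M(x)\le\sqrt n/\theta=n^{1/p_2}$. If $w_{p_1}(\varphi)\le1$, then each $|\langle x_i,\varphi_i\rangle|\le1$, so
$$\sum_i|\langle x_i,\varphi_i\rangle|^q\le\sum_i|\langle x_i,\varphi_i\rangle|^{p_1}\le n^{p_1/p_2}.$$
Thus $\|x\|^{(p_1,q)}\le n^{p_1/(p_2q)}=o(n^{1/q})$. ∎

**Proof of Theorem A.** Each listed set consists of mutually equivalent multi-norms, by (K1), (3) and Corollary 2.

By (K2), any further equivalence between pairs $(p,q)$ occurs within one set $\mathcal A_c\cup\{(r,t_c)\}\cup\mathcal H_c$.

* If $c\le1/2$, then $\mathcal H_c$ is empty. The corner is not equivalent to the members of $\mathcal A_c$, by (3) and Theorem B.
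* If $c>1/2$, the points of $\mathcal H_c$ have $r<p<2$. By Proposition 8 they are equivalent neither to one another nor to the corner, and hence to no member of $\mathcal A_c$.

Every standard multi-norm is $[t_c]$ for some $c\in[0,1/r)$. Distinct standard multi-norms are inequivalent, because $n$ disjointly supported unit vectors have $[t]$-norm $n^{1/t}$. Finally, for $c\le1/2$, (K3) and Proposition 7 show that $[t_c]$ is equivalent to no $(p,q)$. ∎
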